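\documentclass{amsart}
\usepackage{amssymb}

\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{The Noether different and the $K$-theory of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dilation Theorem for toric varieties in
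characteristic zero. It uses the Noether different in place of cyclic
homology, $cdh$ descent and resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a direct proof that the $K$-theory and the
homotopy $K$-theory of a toric variety in characteristic $0$ have the
same colimit along any sequence of dilations. This is the theorem of
Corti\~nas, Haesemeyer, Walker and Weibel \cite[6.9]{CHWW}, and is
Theorem \ref{main} below. Its version for monoid rings, Corollary
\ref{monoid}, is Gubeladze's Dilation Theorem \cite{Gu05}.

The proofs in \cite{Gu05} and \cite{CHWW} both pass from $K$-theory to
cyclic homology by means of Corti\~nas' theorem \cite{Cor}. The first
combines this with pyramidal descent, and the second with $cdh$ descent,
resolution of singularities and Danilov's differentials. The extensions
to other characteristics in \cite{CHWWp} and \cite{CHWWm} use
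$cdh$ descent and topological cyclic homology.

Our argument stays inside $K$-theory, and has two steps. First, for
the coordinate ring $R$ of an affine toric variety, we find a single
monomial $x$ such that the substitution $t\mapsto xt$ kills all of
$NK_*(R)$; see Corollary \ref{kill}. Second, we rescale. The colimit
$S$ of $R$ under dilations is a union of copies $R_j$ of $R$, in which the
role of $x$ is played by higher and higher roots $x_j$ of $x$. If
$I\subset S$ is the ideal of interior monomials, then $I[t]$ lies in
the union of the rings $R_j[x_jt]$, so $NK_*(I)\to NK_*(S)$ is zero
(Proposition \ref{zero}). By excision and induction on the dimension,
this map is also an isomorphism. Hence $NK_*(S)=0$.

The first step uses Quillen's basic theorems \cite{Q} and the fact that
toric varieties are Cohen--Macaulay. The second uses the excision
criterion of Suslin and Wodzicki \cite{SW}, which already appears among
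the preliminary reductions in Gubeladze's approach. Zariski
Mayer--Vietoris sequences then handle non-affine varieties.

Several of the ideas have earlier sources. Excision for interior ideals,
the filtration by faces and the reduction to the affine case are due to
Gubeladze \cite[\S\S3--4]{Gu03}. The operators $t\mapsto xt$ are familiar
from the work of Vorst \cite{Vorst} and Weibel \cite{W81} on $NK_*$.
Sums of Noether differents are a standard source of annihilators of
Ext groups; see \cite{Wang} and \cite{IT}. The closest precedent for our
first step is due to Dahlhausen and Zhou
\cite[Theorems 3.5 and 3.8]{DZ}. They use derived Noether differents and
singularity categories to show that a substitution $t\mapsto\pi^ht$ kills
$NK_*$ for suitable integral models of rigid spaces. Theorem
\ref{different} is a flat, noetherian form of the same principle, which we
prove from scratch using exact categories. The contribution of this
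paper is to show that this principle, applied to a monomial and its roots,
yields the Dilation Theorem.

\medskip
{\em Notation.}
Rings are commutative, and are unital unless we say otherwise. A ring is
{\em regular} if it is noetherian and its finitely generated modules have
finite projective dimension. We write $k$ for a regular ring containing
$\Q$. The main case is a field, but the proof for a field also uses
polynomial rings over it. We write $M$ for a free abelian group of finite
rank, and $M_\R$ for $M\otimes\R$. We fix a sequence $\fc=(c_1,c_2,\dots)$ of
integers $c_i\ge2$, and set $d_0=1$ and $d_j=c_1\cdots c_j$. For $n\in\Z$,
$NK_n(R)$ is the kernel of the split surjection $K_n(R[t])\to K_n(R)$
given by $t\mapsto0$.

\section{Review of cones and dilations}

We refer to \cite{Fulton} for the convex geometry used here.

By a {\em cone} in $M_\R$ we mean the set $C$ of nonnegative real linear
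combinations of finitely many elements of $M$. It may contain lines, and
it need not span $M_\R$. The monoid $C\cap M$ is finitely generated. We
write $C^\circ$ for the interior of $C$ in its linear span; it contains a
point of $M$. A cone has finitely many faces $F$, each of which is a cone,
and it is the disjoint union of the $F^\circ$. If $u\in F^\circ$ and
$v\in C$, then every face containing $u+v$ contains $F$.

For a submonoid $A$ of $M_\R$, the ring $k[A]$ has as a basis the
{\em monomials} $\chi^u$, $u\in A$; they are nonzerodivisors. The toric
variety $X=X(\Delta)$ over $k$ associated to a fan $\Delta$ in the dual of
$M_\R$ is covered by the open sets
$U_\sigma=\Spec k[\sigma^\vee\cap M]$, $\sigma\in\Delta$.

\medskip
{\it Dilations.}
For $c\ge1$, the dilation $\theta_c$ is the $k$-algebra endomorphism
$\chi^u\mapsto\chi^{cu}$ of $k[A]$. The dilations of the $U_\sigma$ glue
to an endomorphism of $X$. As in \cite{CHWW}, we set
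\[
K_n(X)^\fc=\varinjlim\Bigl(K_n(X)\xrightarrow{\theta_{c_1}^*}K_n(X)
\xrightarrow{\theta_{c_2}^*}\cdots\Bigr),
\]
and we use the same notation for $KH_n$ and for monoid rings.

For a submonoid $A$ of $M$, let $A^\fc\subset M_\R$ be the increasing union
of the monoids $d_j^{-1}A$. The isomorphisms $k[A]\cong k[d_j^{-1}A]$,
$\chi^u\mapsto\chi^{u/d_j}$, turn $\theta_{c_{j+1}}$ into the inclusion
$k[d_j^{-1}A]\subset k[d_{j+1}^{-1}A]$. Since $K_n$ and $KH_n$ commute with
filtered colimits of rings,
\begin{equation}\label{colim}
K_n(k[A])^\fc=K_n(k[A^\fc])\quad\text{and}\quad
KH_n(k[A])^\fc=KH_n(k[A^\fc]).
\end{equation}
Finally, if $u\in C^\circ\cap M^\fc$ and $m\in C\cap M$, then
\begin{equation}\label{open}
u-m/d_j\in C^\circ\cap d_j^{-1}M\qquad\text{for all } j\gg0,
\end{equation}
because $C^\circ$ is open in the span of $C$ and $d_j\to\infty$.

\section{The Noether different and $NK_*$}

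In this section, $R$ is any noetherian ring. We give a condition on
$x\in R$ under which the substitution $t\mapsto xt$ kills $NK_*(R)$.

\begin{defn}
A subring $P\subset R$ is {\em admissible} if $P$ is regular and $R$ is a
finitely generated projective $P$-module. Regard $R\otimes_PR$ as an
$R$-bimodule, and let $\mu:R\otimes_PR\to R$ be the multiplication map. The
{\em Noether different} is the ideal
\[
\fd(R/P)=\{\mu(z)\mid z\in R\otimes_PR,\ rz=zr\text{ for all }r\in R\}.
\]
\end{defn}

Let $\bP(R)\subset\bH(R)\subset\bM(R)$ be the exact categories of finitely
generated $R$-modules which are, respectively, projective, of finite
projective dimension, and arbitrary. By the Resolution Theorem
\cite[\S4]{Q}, $K_n(R)\cong K_n\bH(R)$ for $n\ge0$. Let
$\bE\subset\bM(R[s])$ be the full subcategory of modules on which the variable
$s$ acts injectively. It contains $\bP(R[s])$, and is closed under
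extensions and submodules.

\begin{lem}\label{G}
For $n\ge0$, the map $K_n(R[s])\to K_n\bE$ vanishes on $NK_n(R)$.
\end{lem}

\begin{proof}
The Resolution Theorem gives $K_n\bE\cong K_n\bM(R[s])$. Homotopy
invariance of $G$-theory \cite[\S6, Theorem 8]{Q} therefore says that the
functor $\bM(R)\to\bE$, $V\mapsto V[s]$, is an isomorphism on $K_n$. The
exact functor $\bE\to\bM(R)$, $E\mapsto E/sE$, is a left inverse, so it is
also an isomorphism on $K_n$. But the composite
$K_n(R[s])\to K_n\bE\to K_n\bM(R)$ factors through the map
$K_n(R[s])\to K_n(R)$ given by $s\mapsto0$.
\end{proof}

\begin{thm}\label{different}
Let $P_1,\dots,P_l$ be admissible subrings of $R$, $l\ge1$, and let
$x\in\sum_i\fd(R/P_i)$. Then the $R$-algebra map
\[
\phi:R[s]\to R[t],\qquad s\mapsto xt,
\]
induces the zero map on $NK_n(R)$ for every $n\in\Z$.
\end{thm}

\begin{proof}
Suppose first that $n\ge0$. We will replace base change along $\phi$ by a
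functor which has the same effect on $NK_n(R)$ and which extends to $\bE$.

The $R$-bimodule $B=\bigoplus_iR\otimes_{P_i}R$ is finitely generated and
projective on each side. Let $\mu:B\to R$ be the sum of the multiplication
maps, and let $J$ be its kernel. By hypothesis, there is a $z\in B$ with
$\mu(z)=x$ and $rz=zr$ for all $r\in R$. Thus $e(b)=\mu(b)z$ defines a bimodule
endomorphism of $B$, and
\[
e(J)=0,\qquad \mu\circ e=x\mu.
\]
Make $B[t]$ into an $(R[s],R[t])$-bimodule by setting
$s\cdot bt^i=e(b)t^{i+1}$. We obtain an exact sequence of
$(R[s],R[t])$-bimodules
\[
0\to J[t]\to B[t]\xrightarrow{\ \mu\ }R[t]\to0,
\]
in which $s$ acts as $0$ on $J[t]$ and as $xt$ on $R[t]$. As a sequence of
right $R[t]$-modules it splits, and its terms are finitely generated and
projective. Tensoring with it therefore gives a short exact sequence of
exact functors $\bP(R[s])\to\bP(R[t])$. The first of these factors through
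$E\mapsto E/sE$, so it kills $NK_n(R)$. The third is base change along $\phi$.
By the Additivity Theorem \cite[\S3]{Q}, $\phi$ induces the same map on
$NK_n(R)$ as the middle functor
\[
\Phi(E)=E\otimes_{R[s]}B[t].
\]

We claim that this formula defines an exact functor $\bE\to\bH(R[t])$. For
$E$ in $\bE$, consider the sequence of right $R[t]$-modules
\begin{equation}\label{presentation}
0\to(E\otimes_RB)[t]\xrightarrow{\ s\otimes1-(1\otimes e)t\ }
(E\otimes_RB)[t]\to\Phi(E)\to0.
\end{equation}
It is right exact by the definition of the tensor product. Since $B$ is
flat as a left $R$-module, $s\otimes1$ is injective on $E\otimes_RB$.
Looking at the lowest nonzero coefficient of a polynomial in $t$, we see that
\eqref{presentation} is also exact on the left. As
$E\mapsto(E\otimes_RB)[t]$ is exact, the snake lemma shows that $\Phi$ is
exact on $\bE$.

Now $E$ is finitely generated over the regular ring $P_i[s]$, so it has
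finite projective dimension over $P_i[s]$, and hence over $P_i$. Since
$R[t]$ is flat over each $P_i$, the module
\[
(E\otimes_RB)[t]=\bigoplus\nolimits_iE\otimes_{P_i}R[t]
\]
has finite projective dimension over $R[t]$. By \eqref{presentation}, so
does $\Phi(E)$. Moreover $\Phi(E)$ is finitely generated, being a quotient
of a finite sum of copies of $B[t]$. This proves the claim.

It follows that the map induced by $\Phi$ factors as
\[
K_n(R[s])\to K_n\bE\to K_n\bH(R[t])\cong K_n(R[t]).
\]
It vanishes on $NK_n(R)$ by Lemma \ref{G}, which settles the case $n\ge0$.

For $n<0$, Bass' definition of the negative $K$-groups
\cite[III.4]{Kbook} presents $NK_n(R)$ as a quotient of
$NK_{n+1}(R[y,y^{-1}])$, compatibly with $\phi$. The hypothesis on $x$
also holds for the subrings $P_i[y,y^{-1}]$ of $R[y,y^{-1}]$, so we conclude
by descending induction on $n$.
\end{proof}

\section{The differents of a toric ring}

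In this section, we use the torus action to show that Theorem
\ref{different} applies to a monomial. Fix a cone $C$ in $M_\R$, and set
$A=C\cap M$.

\begin{lem}\label{monomial}
There are admissible subrings $P_1,\dots,P_l$ of $k[A]$ such that
$\sum_i\fd(k[A]/P_i)$ contains a monomial.
\end{lem}

\begin{proof}
We begin with the domain $R=\Q[A]$. By Noether normalization, there exist
polynomial $\Q$-subalgebras $P\subset R$ over which $R$ is finite. By
Hochster's theorem \cite{Ho} (see also \cite[\S2.1]{Fulton}), $R$ is
Cohen--Macaulay, so it is flat over any such $P$ \cite[23.1]{Mat}. Thus
every such $P$ is admissible. Let $\fd$ be the sum of the ideals $\fd(R/P)$
over all of them.

The ideal $\fd$ is nonzero. Indeed, fix $P$, and let $L_0\subset L$ be the
fraction fields of $P\subset R$. This extension is finite and separable, so
there is an $\varepsilon\in L\otimes_{L_0}L$ with $\mu(\varepsilon)=1$ and
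$r\varepsilon=\varepsilon r$ for all $r\in L$. The projective $P$-module
$R\otimes_PR$ embeds in its localization $L\otimes_{L_0}L$. Choosing a
nonzero $p\in P$ with $p\varepsilon\in R\otimes_PR$, we get
$p=\mu(p\varepsilon)\in\fd(R/P)$.

By construction, $\fd$ is stable under all automorphisms of $R$. In
particular, it is stable under the group $\Hom(M,\Q^\times)$, acting by
$g\cdot\chi^u=g(u)\chi^u$. This group acts on distinct monomials by distinct
characters, so every stable subspace of $R$ is spanned by monomials. Hence
$\fd$ contains a monomial $\chi^m$, which lies in a finite sum
$\sum_i\fd(R/P_i)$.

For general $k$, the rings $k\otimes_\Q P_i$ are polynomial rings over $k$,
so they are admissible subrings of $k[A]=k\otimes_\Q R$. The image of
$\fd(R/P_i)$ lies in $\fd(k[A]/k\otimes_\Q P_i)$, so the same monomial
works.
\end{proof}

Combining this with Theorem \ref{different}, we obtain:

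\begin{cor}\label{kill}
There is an $m\in A$ such that the map $k[A][s]\to k[A][t]$,
$s\mapsto\chi^mt$, is zero on $NK_n(k[A])$ for all $n\in\Z$.
\end{cor}

\begin{ex}
The cone over a unit square gives $R=\Q[X,Y,Z,W]/(XY-ZW)$. For
$P=\Q[X+Y,Z,W]$, the element $z=X\otimes1-1\otimes Y$ shows that
$X-Y\in\fd(R/P)$. Similarly, $X+Y$ lies in the different over
$\Q[X-Y,Z,W]$. The sum of these two differents contains the monomial $X$,
so $t\mapsto Xt$ kills $NK_*(R)$.
\end{ex}

\section{Interior ideals}

For a cone $C$ in $M_\R$, we consider the ring and the ideal
\[
S(C)=k[C\cap M^\fc],\qquad
I(C)=\bigoplus_{u\in C^\circ\cap M^\fc}k\cdot\chi^u.
\]
The purpose of this section is to show that $NK_*$ vanishes on both.

For a ring $I$ which need not have a unit, one sets
$K_n(I)=K_n(\Z\ltimes I,I)$, and defines $NK_n(I)$ as the kernel of
$K_n(I[t])\to K_n(I)$. This is functorial for non-unital homomorphisms,
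and agrees with the usual definition when $I$ has a unit. We use the
following criterion of Suslin and Wodzicki \cite{SW}, in the form recalled in
\cite[Theorem 3.1]{Gu03}.

\begin{thm}[Suslin--Wodzicki]\label{SW}
Suppose that for all $a_1,\dots,a_r\in I$ there are
$b_1,\dots,b_r,y,w\in I$ such that $a_i=b_iyw$ for all $i$, and such that $y$
and $yw$ have the same annihilator in $I$. Then $K_n(I)\to K_n(S,I)$ is an
isomorphism for every $n\in\Z$ and every ring $S$ containing $I$ as an
ideal.
\end{thm}

\begin{lem}\label{les}
{\rm(Cf.\ \cite[Lemma 3.3]{Gu03}.)}
If $S$ is any ring containing $I=I(C)$ as an ideal, there is a long exact
sequence
\[
\cdots\to NK_{n+1}(S/I)\to NK_n(I)\to NK_n(S)\to NK_n(S/I)\to\cdots.
\]
\end{lem}

\begin{proof}
Choose $v\in C^\circ\cap M$. By \eqref{open}, any finite subset of $I$ lies
in $\chi^{2v/d_j}I$ for $j\gg0$, and likewise for $I[t]$. Thus Theorem
\ref{SW} applies to both $I$ and $I[t]$, with $y$ and $w$ equal to the
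nonzerodivisor $\chi^{v/d_j}$. The resulting long exact $K$-theory sequence
for $I\subset S$ is a retract of the one for $I[t]\subset S[t]$, and the
displayed sequence is the complementary summand.
\end{proof}

The next proposition is where the dilations are combined with
Corollary \ref{kill}.

\begin{prop}\label{zero}
The map $NK_n(I(C))\to NK_n(S(C))$ is zero for all $n\in\Z$.
\end{prop}

\begin{proof}
Let $m\in C\cap M$ be as in Corollary \ref{kill}, and set
\[
R_j=k[C\cap d_j^{-1}M],\qquad x_j=\chi^{m/d_j},\qquad
D_j=R_j[x_jt]\subset R_j[t].
\]
Let $N_j$ be the kernel of the map $K_n(D_j)\to K_n(R_j)$ given by
$t\mapsto0$. Since $x_j$ is a nonzerodivisor, $D_j$ is a polynomial ring
over $R_j$ in the variable $s=x_jt$. The rescaling isomorphism
$R_0\cong R_j$ sends $\chi^m$ to $x_j$, so it identifies the inclusion
$D_j\subset R_j[t]$ with the map of Corollary \ref{kill}, and $N_j$ with
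$NK_n(R_0)$. Hence $N_j$ maps to zero in $K_n(R_j[t])$.

As $x_j$ is a power of $x_{j+1}$, we have $D_j\subset D_{j+1}$. Let
$D\subset S(C)[t]$ be the union of the $D_j$. The kernel of
$K_n(D)\to K_n(S(C))$ is $\varinjlim N_j$, so it maps to zero in
$K_n(S(C)[t])$.

It now suffices to show that $I(C)[t]\subset D$, for then the map in
question factors through this kernel. Given $u\in C^\circ\cap M^\fc$ and
$i\ge0$, we have
\[
\chi^ut^i=\chi^{u-im/d_j}\,(x_jt)^i,
\]
and this lies in $D_j$ for $j\gg0$ by \eqref{open}.
\end{proof}

\begin{thm}\label{vanish}
For every cone $C$ in $M_\R$ and every $n\in\Z$,
\[
NK_n(I(C))=NK_n(S(C))=0.
\]
\end{thm}

\begin{proof}
Write $S=S(C)$. List the faces $C=F_1,F_2,\dots,F_r$ in order of
non-increasing dimension, and set
\[
J_0=0,\qquad J_i=I(F_1)\oplus\cdots\oplus I(F_i),
\]
so that $J_1=I(C)$ and $J_r=S$. If $u\in F_a^\circ$ and $v\in C$, then
$u+v\in F_b^\circ$ for a face $F_b\supset F_a$, and so $b\le a$. Therefore
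each $J_i$ is an ideal of $S$. The ideal $J_i/J_{i-1}$ of $S/J_{i-1}$ is
isomorphic as a ring to $I(F_i)$, so Lemma \ref{les} gives long exact
sequences
\begin{equation}\label{faces}
\cdots\to NK_n(I(F_i))\to NK_n(S/J_{i-1})\to NK_n(S/J_i)\to\cdots.
\end{equation}

By induction on $\dim C$, we may assume that $NK_*(I(F_i))=0$ for $i\ge2$.
(This assumption is vacuous if $C$ has no proper faces.) Then
\[
NK_*(S/J_1)\cong NK_*(S/J_2)\cong\cdots\cong NK_*(S/J_r)=0.
\]
Taking $i=1$ in \eqref{faces}, we see that $NK_*(I(C))\to NK_*(S)$ is an
isomorphism. It is also zero, by Proposition \ref{zero}, so both sides
vanish.
\end{proof}

\section{The Dilation Theorem}

We can now deduce the results announced in the introduction.

\begin{thm}\label{main}
Let $k$ be a field of characteristic $0$, or more generally a regular ring
containing $\Q$. For every toric variety $X$ over $k$, every sequence $\fc$
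of integers $\ge2$ and every $n\in\Z$, the natural map
\[
K_n(X)^\fc\to KH_n(X)^\fc
\]
is an isomorphism.
\end{thm}

\begin{proof}
Suppose first that $X=U_\sigma$, and set $S=S(\sigma^\vee)$. By
\eqref{colim}, we must show that $K_*(S)\cong KH_*(S)$. Theorem
\ref{vanish}, with $k[t_1,\dots,t_r]$ in place of $k$, says that
$NK_*(S[t_1,\dots,t_r])=0$ for all $r\ge0$. Hence
$K(S)\to K(S[t_1,\dots,t_r])$ is an equivalence of nonconnective spectra for
all $r$. By definition \cite{WKH}, $KH(S)$ is the realization of a
simplicial spectrum with terms $K(S[t_1,\dots,t_r])$, so $K(S)\to KH(S)$ is
an equivalence.

For general $X=X(\Delta)$, we use induction on the number of cones in
$\Delta$. By the affine case, we may assume that $\Delta$ has more than one
maximal cone; let $\sigma$ be one of them. Then $X$ is covered by $U_\sigma$
and $V=X(\Delta\setminus\{\sigma\})$, and $U_\sigma\cap V$ is the toric
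variety of the fan of proper faces of $\sigma$. The theorem holds for these
three open sets by induction. The Mayer--Vietoris sequences of this cover
for $K_*$ \cite[8.1]{TT} and for $KH_*$ \cite{WKH} are compatible with each
other, and also with the dilations, since these preserve $U_\sigma$ and $V$.
They remain exact in the colimit along $\fc$, and the five lemma finishes
the proof.
\end{proof}

The statement for monoid rings allows monoids which are not normal. We
include the extra argument this requires, which follows
\cite[\S\S3--4]{Gu03}.

\begin{cor}[Gubeladze]\label{monoid}
If $\Gamma$ is a commutative, cancellative, torsionfree monoid whose only
unit is $0$, then $K_n(k)\to K_n(k[\Gamma])^\fc$ is an isomorphism for all
$n$. Equivalently, $(K_n(k[\Gamma])/K_n(k))^\fc=0$.
\end{cor}

\begin{proof}
Passing to a filtered colimit, we may assume that $\Gamma$ is finitely
generated. Let $M$ be its group completion, let $C\subset M_\R$ be the cone
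it spans, and set $S=k[\Gamma^\fc]$. For a face $F$ of $C$, let $M_F$ be the
group generated by $\Gamma\cap F$. We claim that
\begin{equation}\label{seminormal}
F^\circ\cap\Gamma^\fc=F^\circ\cap M_F^\fc.
\end{equation}
The left side is clearly contained in the right. For the converse, it
suffices to show that if $u\in F^\circ\cap M_F$, then $du\in\Gamma$ for all
$d\gg0$. Let $g_1,\dots,g_l$ generate $\Gamma\cap F$; they span the cone
$F$. Since $u\in M_F$, we have $u=\sum a_ig_i$ with $a_i\in\Z$. Since
$u\in F^\circ$, we also have $qu=\sum b_ig_i$ for positive integers $q$ and
$b_i$. Writing $d=hq+r$ with $0\le r<q$, we get $du=\sum(hb_i+ra_i)g_i$, and
the coefficients are positive for $d\gg0$. This proves \eqref{seminormal}.

By \eqref{seminormal}, $S$ is the direct sum of the rings $I(F)$, each formed
with respect to its own lattice $M_F$. Ordering the faces as in the proof of
Theorem \ref{vanish}, we again obtain ideals $J_i$ of $S$ and exact
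sequences \eqref{faces}. All the groups $NK_*(I(F_i))$ vanish by that
theorem, so $NK_*(S)=0$. In particular, the evaluations at $t=0$ and $t=1$
induce the same map $K_n(S[t])\to K_n(S)$.

Since $\Gamma$ has no nonzero units, $C$ contains no lines, so there is a
homomorphism $\lambda:M\to\Z$ which is positive on $\Gamma\setminus\{0\}$.
Consider the ring map
\[
k[d_j^{-1}\Gamma]\to S[t],\qquad \chi^u\mapsto\chi^u\,t^{\lambda(d_ju)}.
\]
At $t=1$ it is the inclusion, and at $t=0$ it factors through $k$. Hence the
image of $K_n(k[d_j^{-1}\Gamma])$ in $K_n(S)$ lies in the image of $K_n(k)$.
As this holds for all $j$, the map $K_n(k)\to K_n(S)=K_n(k[\Gamma])^\fc$ is
onto. It is injective because $k$ is a retract of $S$.
\end{proof}

\begin{rem}
For regular $\Q$-algebras $k$ other than fields, Corollary \ref{monoid} is
the main result of \cite{Gu08}. Our proof uses the hypothesis $\Q\subset k$
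only in Lemma \ref{monomial}. Theorem \ref{main} is known for all regular
coefficient rings by \cite{CHWWp} and \cite{CHWWm}; we have not treated
that generality here.
\end{rem}

\end{document}
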